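\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[A short proof of scattering across the long-range threshold]{A Short Proof of Scattering Across the Long-Range Threshold\\ in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho and Lee determined the behavior of solutions to
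\[
\ii\partial_tu_\delta=-\partial_x^2u_\delta+\kappa\abs{u_\delta}^{2+\delta}u_\delta
\]
with small $H^{0,1}(\R)$ data in the joint limit $\delta\to0^+$, $t\to\infty$. We give a short proof of their two main theorems under the same hypotheses. In the formula with the exact nonlinear clock, it improves the error from $o(1)$ to $O(t^{-2/5}+\delta^{1/5})$. The main difficulty is to differentiate the scattering profile with respect to $\delta$, and we do this without linearizing the equation. A convex combination of two solutions almost solves the equation with the intermediate exponent. Gr\"onwall's inequality in $L^2$, applied up to time $\delta^{-3}$, therefore bounds the second differences of the profile.
\end{abstract}

\maketitle

\section{Introduction and earlier work}
\label{sec:intro}

This paper concerns the family of Cauchy problems
\begin{equation}\label{eq:nls}
\begin{cases}
\ii\partial_tu_\delta=-\partial_x^2u_\delta+\kappa\abs{u_\delta}^{2+\delta}u_\delta,\\[0.3em]
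u_\delta(0)=\uin,
\end{cases}
\end{equation}
on the line. Here $\kappa=\pm1$, and the same small localized datum is used for all exponents $0\leq\delta\leq\delta_0$.

For a single exponent the large-time behavior is well understood. Small solutions are asymptotically free when $\delta>0$; see \cite{TY,Caz} for the short-range theory. When $\delta=0$ they acquire a logarithmic phase. Ozawa \cite{Oz} constructed the modified wave operators, and Hayashi--Naumkin \cite{HN} obtained the asymptotics for the Cauchy problem. Other proofs were given by Lindblad--Soffer \cite{LS}, Kato--Pusateri \cite{KP}, and Ifrim--Tataru \cite{IT}, the last for data in $H^{0,1}$. Dependence on the power was studied in the defocusing case by Carles--Chauleur--Ferriere \cite{CCF}. They proved continuity of the flow on bounded time intervals, and globally in time above the Strauss exponent.

The joint limit $\delta\to0^+$, $t\to\infty$ was resolved by Cho and Lee \cite{CL}, after their study of the Yukawa--Coulomb transition for the Hartree equation \cite{CLY}. Since $u_\delta$ decays like $t^{-1/2}$, its nonlinear phase is proportional to the \emph{clock}
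\[
P_\delta(t)=\int_1^ts^{-1-\delta/2}\dd s.
\]
Their first main theorem says how many Taylor terms of the clock are needed when $\delta\log t\to0$. The second keeps the exact clock and holds along every joint sequence. The clock can be as large as $2/\delta$, so its coefficient must be known up to an error $o(\delta)$. For this reason the scattering profile has to be differentiated at $\delta=0$.

That step is the longest part of \cite{CL}. There, difference quotients in $\delta$ are estimated and passed to the limit at each stage of the construction of the profile. This calls for linearized equations for the solution and its Galilean derivative, $H^1$ estimates for the quotients, and a differentiated remainder estimate. It also needs a separate argument on the zero set of the amplitude, where the Hessian of $\abs z^{2+\delta}$ does not converge uniformly. We prove both main theorems, \cite[Theorems 2.4 and 2.5]{CL}, without any of these steps.

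\subsection{Ingredients of the proof and organization}

We measure how far a family $(X_p)$, indexed by the exponent, is from being affine:
\[
\cD X=X_{\theta\delta}-(1-\theta)X_0-\theta X_\delta,\qquad 0\leq\theta\leq1.
\]
The function $(1-\theta)u_0+\theta u_\delta$ solves the equation with exponent $\theta\delta$ up to an error that is quadratic in $(\delta,u_\delta-u_0)$. Gr\"onwall's inequality then gives $\norm{\cD u(t)}_{L^2}\lesssim\delta^{3/2}t^{1/10}$, and pointwise calculus gives the same bound after phase removal. At time $t$ the phase-corrected solution is within $O(t^{-2/5})$ of its limit $Z_\delta$, uniformly in the exponent. Choosing $t=\delta^{-3}$ yields
\[
\norm{\cD Z}_{L^2}\lesssim\delta^{3/2}t^{1/10}+t^{-2/5}\lesssim\delta^{6/5}.
\]
Since $6/5>1$, the difference quotients of $Z_\delta$ at $\delta=0$ form a Cauchy family.

This argument is the contribution of the paper, and the tools around it are known. The decay estimate is the Hayashi--Naumkin bootstrap \cite{HN}, written in the normalization of \cite{CL}. The frozen phase, and the interpolation that gives the regularity of the profile, come from \cite[Section 2.4]{IT}. A change of exponent is treated as a source term in \cite{CCF}. Propagating regularity by comparing a solution with its image under a symmetry is a standard device. Deducing differentiability from second differences and a rate of approximation is classical in approximation theory; see \cite{Zyg}. The only results on \eqref{eq:nls} that we quote are $L^2$ well-posedness and a Strichartz estimate.

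Section~\ref{sec:main} states the results. Sections~\ref{sec:uniform} and~\ref{sec:phase} construct the profiles uniformly in $\delta$, and Section~\ref{sec:expansion} differentiates them. Section~\ref{sec:transition} expands the phase, and Section~\ref{sec:proofs} deduces the two theorems.

\section{Main results}
\label{sec:main}

\subsection{Notation and solutions}

We write $\norm\cdot_q$ for the norm of $L^q(\R)$, and set
\[
\norm g_{H^{0,1}}=\norm g_2+\norm{xg}_2,\qquad
\norm g_{H^1}=\norm g_2+\norm{g'}_2,\qquad
\widehat g(v)=\frac1{\sqrt{2\pi}}\int_\R\ee^{-\ii xv}g(x)\dd x.
\]
Throughout,
\[
\delta_0=\tfrac12,\qquad \eta=\tfrac1{100},\qquad \ell(t)=1+\log t,\qquad
N_\delta(z)=\abs z^{2+\delta}z,\qquad F_\delta(z)=2^{-1-\delta/2}\abs z^{2+\delta}.
\]
Constants implied by $\lesssim$ and $O(\cdot)$ are absolute. Products of positive powers of $\abs z$ with powers of $\log\abs z$ are set to zero at $z=0$. Our standing assumption is
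\begin{equation}\label{eq:small}
\norm\uin_{H^{0,1}}\leq\varepsilon\leq\varepsilon_0,
\end{equation}
where the absolute constant $\varepsilon_0\in(0,1)$ will be decreased finitely many times.

Equations are understood in Duhamel form. By the $L^2$ theory (\cite{Ts}, \cite[Theorem 4.6.1]{Caz}), for $0\leq\delta\leq\delta_0$ problem \eqref{eq:nls} has a unique global solution
\[
u_\delta\in C(\R;L^2)\cap L^4_{\mathrm{loc}}(\R;L^\infty),
\]
and $\norm{u_\delta(t)}_2=\norm\uin_2$. For $t>0$ we define the amplitudes $a_\delta$ and $A_\delta$ by
\begin{equation}\label{eq:amplitudes}
u_\delta(t,x)=(2t)^{-1/2}\ee^{\frac{\ii x^2}{4t}}a_\delta\Bigl(t,\frac x{2t}\Bigr),
\qquad
A_\delta(t,v)=\ee^{-\ii\pi/4}\ee^{\ii tv^2}\widehat u_\delta(t,v).
\end{equation}
Both are obtained from $u_\delta(t)$ by unitary operators on $L^2$ that do not depend on $\delta$.

\subsection{The clock and the profiles}

For $t\geq1$ we have $0\leq P_\delta(t)\leq\log t$. For $\delta>0$, the clock and its truncation of order $m\geq0$ are
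\[
P_\delta(t)=\frac2\delta\bigl(1-t^{-\delta/2}\bigr),\qquad
P_\delta^{(m)}(t)=\sum_{k=0}^m\frac{(-1)^k\delta^k(\log t)^{k+1}}{2^k(k+1)!}.
\]
The \emph{evolving phase} and the \emph{frozen phase} are
\begin{equation}\label{eq:phases}
\Theta_\delta(t)=\kappa\int_1^ts^{-1-\delta/2}F_\delta(A_\delta(s))\dd s,
\qquad
\Psi_\delta(t)=\kappa P_\delta(t)F_\delta(A_\delta(t)).
\end{equation}
We shall show that the following limits exist in $L^2$:
\begin{equation}\label{eq:profiles}
Z_\delta=\lim_{t\to\infty}\ee^{\ii\Theta_\delta(t)}A_\delta(t),\qquad
W_\delta=\lim_{t\to\infty}\ee^{\ii\Psi_\delta(t)}A_\delta(t),\qquad
\dot Z_0=\lim_{\delta\to0^+}\frac{Z_\delta-Z_0}\delta.
\end{equation}
The definitions of $A_\delta$, $\Theta_\delta$ and $Z_\delta$ agree with those in \cite[Section 4]{CL}, so $Z_0$ and $\dot Z_0$ are the same functions as there. Finally, put
\begin{equation}\label{eq:Q}
Q=2\operatorname{Re}(\overline{Z_0}\dot Z_0)+\abs{Z_0}^2\Bigl(\log\abs{Z_0}-\frac12\log2\Bigr),
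\end{equation}
and, for a real function $\psi$ of $v$,
\[
\cU_t[\psi](x)=(2t)^{-1/2}\ee^{\frac{\ii x^2}{4t}}\,\ee^{-\ii\kappa\psi(x/2t)}\,W_0(x/2t).
\]

\subsection{The physical-space theorems}

The next two statements are \cite[Theorems 2.4 and 2.5]{CL}, with the rate \eqref{eq:rate} added.

\begin{theorem}\label{thm:hierarchy}
There is $\varepsilon_0>0$ such that, under \eqref{eq:small}, the profile $W_0$ exists, belongs to $H^{3/4}$, and has the following property. Let $\delta_n\to0^+$ and $t_n\to\infty$, and let $m\geq0$ be an integer. If
\begin{equation}\label{eq:hier-hyp}
\delta_n^{m+1}(\log t_n)^{m+2}\longrightarrow0,
\end{equation}
then $P_{\delta_n}(t_n)-P_{\delta_n}^{(m)}(t_n)\to0$ and
\begin{equation}\label{eq:hier}
u_{\delta_n}(t_n)=\cU_{t_n}\Bigl[\tfrac12P_{\delta_n}^{(m)}(t_n)\abs{W_0}^2\Bigr]+o_{L^2_x}(1).
\end{equation}
If $m\geq1$, $c>0$ and $t_n=\exp\bigl((c+o(1))\delta_n^{-m/(m+1)}\bigr)$, then \eqref{eq:hier-hyp} holds, $\delta_n^m(\log t_n)^{m+1}\to c^{m+1}$, and
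\begin{equation}\label{eq:hier-term}
\frac12\bigl(P_{\delta_n}^{(m)}(t_n)-P_{\delta_n}^{(m-1)}(t_n)\bigr)\abs{W_0}^2
\longrightarrow\frac{(-1)^mc^{m+1}}{2^{m+1}(m+1)!}\abs{W_0}^2\quad\text{in }L^2.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:exact}
Under the same smallness assumption, the limits \eqref{eq:profiles} exist, $Z_0\in H^{3/4}$, $\abs{Z_0}=\abs{W_0}$, and $\dot Z_0,Q\in L^2$. For all $0<\delta\leq\delta_0$ and $t\geq1$,
\begin{equation}\label{eq:rate}
\Bigl\lVert u_\delta(t)-\cU_t\Bigl[\tfrac12P_\delta(t)\abs{W_0}^2+\bigl(1-t^{-\delta/2}\bigr)Q\Bigr]\Bigr\rVert_2
\lesssim t^{-2/5}+\delta^{1/5}.
\end{equation}
In particular, let $\delta_n\to0^+$ and $t_n\to\infty$ be arbitrary, and put $\lambda_n=\delta_n\log t_n$. Then
\begin{equation}\label{eq:exact}
u_{\delta_n}(t_n)=\cU_{t_n}[\psi_n]+o_{L^2_x}(1),\qquad
\psi_n=\tfrac12P_{\delta_n}(t_n)\abs{W_0}^2+\bigl(1-\ee^{-\lambda_n/2}\bigr)Q.
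\end{equation}
This remains true with $\psi_n$ replaced by
\[
\begin{cases}
\frac12P_{\delta_n}(t_n)\abs{W_0}^2&\text{if }\lambda_n\to0,\\[0.4em]
\delta_n^{-1}(1-\ee^{-\lambda_n/2})\abs{W_0}^2+(1-\ee^{-\Lambda/2})Q&\text{if }\lambda_n\to\Lambda\in(0,\infty),\\[0.4em]
\delta_n^{-1}(1-\ee^{-\lambda_n/2})\abs{W_0}^2+Q&\text{if }\lambda_n\to\infty.
\end{cases}
\]
\end{theorem}

\subsection{Uniform asymptotics and expansion of the profiles}

The theorems rest on two propositions. The first treats one exponent at a time, with common constants.

\begin{proposition}\label{prop:uniform}
For $0\leq\delta\leq\delta_0$, the limits $Z_\delta$ and $W_\delta$ exist in $H^{3/4}$. They satisfy $\abs{Z_\delta}=\abs{W_\delta}\leq1$ and $\norm{Z_\delta}_{H^{3/4}}+\norm{W_\delta}_{H^{3/4}}\lesssim\varepsilon$, and
\begin{equation}\label{eq:uniform}
\bigl\lVert a_\delta(t)-\ee^{-\ii\kappa P_\delta(t)F_\delta(W_\delta)}W_\delta\bigr\rVert_2\lesssim\varepsilon t^{-2/5},\qquad t\geq1.
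\end{equation}
\end{proposition}

The second compares different exponents.

\begin{proposition}\label{prop:expansion}
There are $\dot Z_0,\dot W_0$ of size $O(1)$ in $L^2$ such that, for $0<\delta\leq\delta_0$,
\begin{equation}\label{eq:expansion}
\norm{Z_\delta-Z_0-\delta\dot Z_0}_2+\norm{W_\delta-W_0-\delta\dot W_0}_2\lesssim\delta^{6/5}.
\end{equation}
Moreover, $Q\in L^2$ and
\begin{equation}\label{eq:coefficient}
\bigl\lVert F_\delta(W_\delta)-\tfrac12\abs{W_0}^2-\tfrac\delta2Q\bigr\rVert_2\lesssim\delta^{6/5}.
\end{equation}
\end{proposition}

\section{Uniform estimates}
\label{sec:uniform}

\subsection{Pointwise estimates for the nonlinearity}

Derivatives in $z$ are taken over $\R$. For $0\leq p\leq\delta_0$ the mean value theorem gives
\begin{equation}\label{eq:lip}
\begin{aligned}
\abs{N_p(z)-N_p(z')}&\leq4\max(\abs z,\abs{z'})^{2+p}\abs{z-z'}&&(z,z'\in\C),\\
\abs{F_p(z)-F_p(z')}&\leq2\abs{z-z'}&&(\abs z,\abs{z'}\leq1).
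\end{aligned}
\end{equation}
We also need to move the exponent and the argument together along a segment. Let
\[
\mu(r)=r^{2-2\eta}+r^3.
\]

\begin{lemma}\label{lem:pointwise}
Let $0<\delta\leq\delta_0$, $s\geq1$, $z,h\in\C$, and $r=\max(\abs z,\abs{z+h})$. The functions
\[
n(\tau)=N_{\tau\delta}(z+\tau h),\qquad f(\tau)=s^{-\tau\delta/2}F_{\tau\delta}(z+\tau h)
\]
belong to $C^1[0,1]\cap C^2(0,1)$, and
\begin{align}
\abs{N_\delta(z)-N_0(z)}&\lesssim\delta\abs z\mu(\abs z),\label{eq:N1}\\
\abs{n''}&\lesssim(\delta^2r+\delta\abs h)\mu(r)+\abs h^2(r+r^{3/2}).\label{eq:N2}
\end{align}
If $r\leq1$, then
\begin{equation}\label{eq:F12}
\abs{f'}\lesssim\ell(s)(\delta r+\abs h),\qquad
\abs{f''}\lesssim\ell(s)^2(\delta^2r+\delta\abs h+\abs h^2).
\end{equation}
\end{lemma}

\begin{proof}
For $z\neq0$, $0\leq p\leq\delta_0$ and $j+k\leq2$, direct differentiation gives
\[
\abs{\partial_p^jD_z^kN_p(z)}+\abs z\,\abs{\partial_p^jD_z^kF_p(z)}
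\lesssim\abs z^{3+p-k}\bigl(1+\abs{\log\abs z}\bigr)^j.
\]
Hence, also across $z=0$, both maps are $C^1$ in $(p,z)$ for $p\geq0$ and $C^2$ for $p>0$. The same bound yields
\[
\abs{\partial_pN_p}+\abs{\partial_p^2N_p}\lesssim\abs z\mu(\abs z),\qquad
\abs{\partial_pD_zN_p}\lesssim\mu(\abs z),\qquad
\abs{D_z^2N_p}\lesssim\abs z+\abs z^{3/2}.
\]
On the unit disc it shows that all derivatives of $F_p(z)$ of order at most two are $O(1)$, and that $\partial_p^jF_p(z)=O(\abs z)$ for $j\leq2$. Now apply the chain rule, noting that each $p$-derivative of $s^{-p/2}$ costs at most a factor $\ell(s)$.
\end{proof}

\subsection{Stability and the spatial weight}

Every comparison of solutions below is an instance of the next lemma.

\begin{lemma}\label{lem:stability}
Let $0\leq p\leq\delta_0$, and let $\widetilde u\in C([0,t];L^2)\cap L^4(0,t;L^\infty)$ solve
\[
(\ii\partial_t+\partial_x^2)\widetilde u=\kappa N_p(\widetilde u)+E,\qquad E\in L^1(0,t;L^2).
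\]
If $M\in L^4(0,t)$ bounds both $\norm{u_p(s)}_\infty$ and $\norm{\widetilde u(s)}_\infty$, then
\[
\sup_{0\leq s\leq t}\norm{u_p(s)-\widetilde u(s)}_2
\leq\Bigl(\norm{\uin-\widetilde u(0)}_2+\int_0^t\norm{E}_2\dd s\Bigr)\exp\Bigl(4\int_0^tM^{2+p}\dd s\Bigr).
\]
\end{lemma}

\begin{proof}
Subtract the two Duhamel formulas. The free group is unitary on $L^2$, and \eqref{eq:lip} gives $\norm{N_p(u_p)-N_p(\widetilde u)}_2\leq4M^{2+p}\norm{u_p-\widetilde u}_2$. Apply Gr\"onwall's inequality.
\end{proof}

Define the continuous nondecreasing function
\[
I_\delta(t)=\int_0^t\norm{u_\delta(s)}_\infty^{2+\delta}\dd s.
\]

\begin{lemma}\label{lem:weight}
For $0\leq\delta\leq\delta_0$ and $t>0$,
\begin{equation}\label{eq:weight}
\norm{u_\delta}_{L^4(0,1;L^\infty)}\lesssim\varepsilon,\qquad
\norm{A_\delta(t)}_{H^1}\leq\varepsilon\,\ee^{4I_\delta(t)}.
\end{equation}
\end{lemma}

\begin{proof}
We use the Strichartz estimate \cite[Theorem 2.3.3]{Caz}
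\[
\norm u_{L^4(0,T;L^\infty)}\leq C\bigl(\norm{u(0)}_2+\norm{(\ii\partial_t+\partial_x^2)u}_{L^1(0,T;L^2)}\bigr).
\]
Let $y(T)=\norm{u_\delta}_{L^4(0,T;L^\infty)}$. Mass conservation and H\"older's inequality give $y\leq C\varepsilon(1+y^{2+\delta})$ for $T\leq1$. The function $y$ is continuous and $y(0)=0$. If $2C\varepsilon_0<1$, it cannot reach the value $1$, and so $y(1)\leq2C\varepsilon$.

For $b\in\R$, the Galilean boost $\widetilde u(t,x)=\ee^{\ii(bx-b^2t)}u_\delta(t,x-2bt)$ solves the same equation as $u_\delta$, with datum $\ee^{\ii bx}\uin$. It has the same $L^\infty_x$ norm, and the second transformation in \eqref{eq:amplitudes} sends it to $A_\delta(t,v-b)$. Lemma~\ref{lem:stability} with $E=0$ gives
\[
\norm{A_\delta(t,\cdot-b)-A_\delta(t)}_2\leq\abs b\,\norm{x\uin}_2\,\ee^{4I_\delta(t)}.
\]
Thus $A_\delta(t)\in H^1$ and $\norm{\partial_vA_\delta(t)}_2\leq\norm{x\uin}_2\ee^{4I_\delta(t)}$. Since $\norm{A_\delta(t)}_2=\norm\uin_2$, the lemma follows.
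\end{proof}

\subsection{The amplitude equation and uniform decay}

Let $S(t)=\exp(\frac\ii{4t}\partial_v^2)$, the operator with kernel $\ee^{-\ii\pi/4}(t/\pi)^{1/2}\ee^{\ii t(v-y)^2}$. Substituting $x=2ty$ in the Fourier integral in \eqref{eq:amplitudes} shows that
\[
A_\delta(t)=S(t)a_\delta(t),\qquad\text{and hence}\qquad\norm{a_\delta(t)}_{H^1}=\norm{A_\delta(t)}_{H^1}\qquad(t>0).
\]
The same substitution applies to $N_\delta(u_\delta)$, with $(2t)^{-1-\delta/2}N_\delta(a_\delta)$ in place of $a_\delta$. Duhamel's formula therefore reads $\ii\partial_tA_\delta=\kappa(2t)^{-1-\delta/2}S(t)N_\delta(a_\delta)$, that is,
\begin{equation}\label{eq:ode}
\begin{gathered}
\ii\partial_tA_\delta=\kappa t^{-1-\delta/2}F_\delta(A_\delta)A_\delta+R_\delta,\\
R_\delta=\kappa(2t)^{-1-\delta/2}\bigl[(S(t)-1)N_\delta(a_\delta)+N_\delta(a_\delta)-N_\delta(A_\delta)\bigr].
\end{gathered}
\end{equation}
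Recall the inequality
\begin{equation}\label{eq:GN}
\norm g_\infty^2\leq\norm g_2\norm{g'}_2.
\end{equation}
Together with $\abs{\ee^{\pm\ii\xi^2/4t}-1}\leq t^{-1/2}\abs\xi$, it gives
\[
t^{1/2}\norm{(S(t)-1)g}_2+t^{1/4}\norm{(S(t)-1)g}_\infty\lesssim\norm g_{H^1}.
\]
Apply this to $a_\delta$ and to $N_\delta(a_\delta)$, and use \eqref{eq:lip} and \eqref{eq:GN}. For $t\geq1$ we obtain
\begin{equation}\label{eq:remainder}
\begin{aligned}
t^{1/2}\norm{a_\delta-A_\delta}_2+t^{1/4}\norm{a_\delta-A_\delta}_\infty&\lesssim\norm{A_\delta}_{H^1},\\
t^{3/2}\norm{R_\delta}_2+t^{5/4}\norm{R_\delta}_\infty&\lesssim\norm{A_\delta}_{H^1}^{3+\delta}.
\end{aligned}
\end{equation}
On $[1,\infty)$ the terms on the right of \eqref{eq:ode} are continuous in $L^2$ and locally bounded in $H^1$. By \eqref{eq:GN} they are also continuous in $L^\infty$. So \eqref{eq:ode} is a classical differential equation for each $v$, and
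\begin{equation}\label{eq:modulus}
\partial_t\abs{A_\delta}^2=2\operatorname{Im}(\overline{A_\delta}R_\delta).
\end{equation}

\begin{proposition}\label{prop:decay}
For $0\leq\delta\leq\delta_0$ and $t\geq1$,
\begin{gather}
\sup_{0<s\leq t}\norm{A_\delta(s)}_{H^1}\lesssim\varepsilon t^\eta,\qquad
\norm{R_\delta(t)}_2\lesssim\varepsilon^3t^{-3/2+4\eta},\label{eq:H1}\\
\norm{A_\delta(t)}_\infty+t^{1/2}\norm{u_\delta(t)}_\infty\lesssim\varepsilon.\label{eq:decay}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:weight}, $I_\delta(1)\lesssim\varepsilon^2$. Suppose that
\begin{equation}\label{eq:boot}
4I_\delta(t)\leq1+\eta\log t\qquad\text{for }1\leq t\leq T.
\end{equation}
On this interval, \eqref{eq:weight} and \eqref{eq:remainder} give \eqref{eq:H1}, as well as $\norm{R_\delta(t)}_\infty\lesssim\varepsilon^3t^{-5/4+4\eta}$ and $\norm{a_\delta-A_\delta}_\infty\lesssim\varepsilon$. By \eqref{eq:modulus},
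\[
\norm{A_\delta(t)}_\infty\leq\norm{A_\delta(1)}_\infty+\int_1^t\norm{R_\delta(s)}_\infty\dd s\lesssim\varepsilon.
\]
Since $\norm{u_\delta}_\infty=(2t)^{-1/2}\norm{a_\delta}_\infty$, this proves \eqref{eq:decay} on $[1,T]$. In turn, \eqref{eq:decay} gives $I_\delta(t)\lesssim\varepsilon^2\ell(t)$, so \eqref{eq:boot} is strict if $\varepsilon_0$ is small. By continuity of $I_\delta$, it holds for every $T$.
\end{proof}

From now on $\varepsilon_0$ is so small that $\abs{A_\delta}\leq1$ for $t\geq1$. We use freely that $\ell(t)^3\lesssim t^\eta$.

\section{Phase removal and limiting profiles}
\label{sec:phase}

The two phases in \eqref{eq:phases} can be handled at once. Write
\begin{equation}\label{eq:B}
\phi_\delta(t)=\kappa\int_1^ts^{-\delta/2}F_\delta(A_\delta(\sigma))\frac{\dd s}s,
\qquad B_\delta(t)=\ee^{\ii\phi_\delta(t)}A_\delta(t),
\end{equation}
where $\sigma=s$ gives $\phi_\delta=\Theta_\delta$, and $\sigma=t$ gives $\phi_\delta=\Psi_\delta$. The limit of $B_\delta(t)$ is denoted by $B_\delta^\infty$. It is $Z_\delta$ in the first case and $W_\delta$ in the second.

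\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
By \eqref{eq:ode},
\[
\partial_tB_\delta=\ii\ee^{\ii\phi_\delta}\Bigl(\bigl[\partial_t\phi_\delta-\kappa t^{-1-\delta/2}F_\delta(A_\delta)\bigr]A_\delta-R_\delta\Bigr).
\]
The square bracket vanishes for the evolving phase. For the frozen phase it equals $\kappa P_\delta(t)\,\partial_t[F_\delta(A_\delta)]$, which is $O(\ell(t)\abs{R_\delta})$ by \eqref{eq:modulus}. In both cases \eqref{eq:H1} gives $\norm{\partial_tB_\delta}_2\lesssim\varepsilon t^{-3/2+5\eta}$. Hence $B_\delta^\infty$ exists in $L^2$, and
\begin{equation}\label{eq:tail}
\norm{B_\delta(t)-B_\delta^\infty}_2\lesssim\varepsilon t^{-9/20}.
\end{equation}
Both $\abs{Z_\delta}$ and $\abs{W_\delta}$ are the $L^2$ limit of $\abs{A_\delta(t)}$, so they are equal and at most $1$.

Next, \eqref{eq:lip} and \eqref{eq:H1} give $\norm{\partial_v\phi_\delta(t)}_2\lesssim\varepsilon\ell(t)t^\eta$, and thus $\norm{B_\delta(t)}_{H^1}\lesssim\varepsilon t^{2\eta}$. Interpolating with \eqref{eq:tail}, we find
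\[
\norm{B_\delta(2t)-B_\delta(t)}_{H^{3/4}}\lesssim\varepsilon\,(t^{-9/20})^{1/4}(t^{2\eta})^{3/4}\leq\varepsilon t^{-1/20}.
\]
Summing over $t,2t,4t,\dots$ gives $\norm{B_\delta^\infty-B_\delta(t)}_{H^{3/4}}\lesssim\varepsilon t^{-1/20}$. The case $t=1$ yields $\norm{B_\delta^\infty}_{H^{3/4}}\lesssim\varepsilon$.

For the frozen phase, $A_\delta(t)$ is the image of $B_\delta(t)$ under $z\mapsto\ee^{-\ii\kappa P_\delta(t)F_\delta(z)}z$. On the unit disc this map has Lipschitz constant $O(\ell(t))$. So \eqref{eq:tail} proves \eqref{eq:uniform} with $A_\delta$ in place of $a_\delta$. Finally, $\norm{a_\delta-A_\delta}_2\lesssim\varepsilon t^{-1/2+\eta}$ by \eqref{eq:remainder} and \eqref{eq:H1}.
\end{proof}

\section{Expansion in the exponent}
\label{sec:expansion}

Fix $0<\delta\leq\delta_0$ and $0\leq\theta\leq1$, and recall that $\cD X=X_{\theta\delta}-(1-\theta)X_0-\theta X_\delta$. We bound $\cD u$, then $\cD B$, then $\cD B^\infty$. The link with Lemma~\ref{lem:pointwise} is the error bound for linear interpolation:
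\begin{equation}\label{eq:chord}
\abs{g(\theta)-(1-\theta)g(0)-\theta g(1)}\leq\sup_{0<\tau<1}\abs{g''(\tau)},
\qquad g\in C[0,1]\cap C^2(0,1).
\end{equation}

\subsection{Differences of the solutions}

\begin{lemma}\label{lem:differences}
For $t\geq1$ and $0<s\leq t$,
\begin{equation}\label{eq:differences}
\begin{gathered}
\norm{A_\delta(s)-A_0(s)}_2\lesssim\delta t^{2\eta},\qquad
\norm{A_\delta(s)-A_0(s)}_\infty\lesssim\delta^{1/2}t^{2\eta},\\
\norm{\cD A(s)}_2\lesssim\delta^{3/2}t^{6\eta}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $M(s)$ be the largest of the norms $\norm{u_p(s)}_\infty$ with $p\in\{0,\theta\delta,\delta\}$. By \eqref{eq:weight} and \eqref{eq:decay}, $\norm M_{L^4(0,1)}\lesssim\varepsilon$, and $M(s)\lesssim\varepsilon s^{-1/2}$ for $s\geq1$. In particular $\int_0^tM^{2+p}\dd s\lesssim\varepsilon^2\ell(t)$ for $0\leq p\leq\delta_0$. For small $\varepsilon_0$ we therefore have
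\begin{equation}\label{eq:M}
\exp\Bigl(4\int_0^tM^{2+p}\dd s\Bigr)\lesssim t^\eta,\qquad
\int_0^t\Bigl[\mu(M)+s^{-1/2}\bigl(M+M^{3/2}\bigr)\Bigr]\dd s\lesssim t^\eta.
\end{equation}
To see the second bound, note that the integrand is $O(s^{-1+\eta})$ for $s\geq1$. On $(0,1)$ use H\"older's inequality, with $s^{-1/2}\in L^{8/5}$ and $M+M^{3/2}\in L^{8/3}$.

Put $w=u_\delta-u_0$. Apply Lemma~\ref{lem:stability} with $p=\delta$ and $\widetilde u=u_0$. The error is $E=\kappa(N_0(u_0)-N_\delta(u_0))$, and $\norm E_2\lesssim\delta\mu(M)$ by \eqref{eq:N1} and mass conservation. Hence \eqref{eq:M} gives
\begin{equation}\label{eq:w2}
\norm{w(s)}_2\lesssim\delta t^{2\eta}.
\end{equation}
The differences $A_\delta(s)-A_0(s)$ and $a_\delta(s)-a_0(s)$ have the same $L^2$ norm as $w(s)$, and they are $O(t^\eta)$ in $H^1$ by \eqref{eq:H1}. By \eqref{eq:GN} both are $O(\delta^{1/2}t^{2\eta})$ in $L^\infty$. This proves the first line of \eqref{eq:differences}, and by \eqref{eq:amplitudes} also
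\begin{equation}\label{eq:winfty}
\norm{w(s)}_\infty\lesssim s^{-1/2}\delta^{1/2}t^{2\eta}.
\end{equation}

Now apply Lemma~\ref{lem:stability} with $p=\theta\delta$ and $\widetilde u=(1-\theta)u_0+\theta u_\delta$. This function has datum $\uin$ and satisfies $\norm{\widetilde u}_\infty\leq M$. Its error is
\[
E=\kappa\bigl[(1-\theta)n(0)+\theta n(1)-n(\theta)\bigr],\qquad n(\tau)=N_{\tau\delta}(u_0+\tau w).
\]
By \eqref{eq:chord}, \eqref{eq:N2} and mass conservation, followed by \eqref{eq:w2} and \eqref{eq:winfty},
\begin{align*}
\norm{E(s)}_2
&\lesssim\bigl(\delta^2+\delta\norm w_2\bigr)\mu(M)+\norm w_2\norm w_\infty\bigl(M+M^{3/2}\bigr)\\
&\lesssim\delta^{3/2}t^{4\eta}\Bigl[\mu(M)+s^{-1/2}\bigl(M+M^{3/2}\bigr)\Bigr].
\end{align*}
Using \eqref{eq:M} again, we get $\norm{\cD A(s)}_2=\norm{u_{\theta\delta}(s)-\widetilde u(s)}_2\lesssim\delta^{3/2}t^{6\eta}$.
\end{proof}

\subsection{Differences after phase removal}

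\begin{lemma}\label{lem:DB}
For either choice of phase in \eqref{eq:B} and all $t\geq1$,
\[
\norm{\cD B(t)}_2\lesssim\delta^{3/2}t^{1/10}.
\]
\end{lemma}

\begin{proof}
On $[1,t]$, put $h=A_\delta-A_0$ and $r=\max(\abs{A_0},\abs{A_\delta})\leq1$. Then $\norm r_2+\norm r_4\lesssim1$, and Lemma~\ref{lem:differences} gives $\norm h_4\lesssim\delta^{3/4}t^{2\eta}$. We claim that, pointwise in $v$,
\begin{align*}
\abs{\phi_\delta(t)-\phi_0(t)}&\lesssim\ell(t)\int_1^t\bigl(\delta r+\abs h\bigr)(\sigma)\frac{\dd s}s,\\
\abs{\cD\phi(t)}&\lesssim\ell(t)^2\int_1^t\bigl(\abs{\cD A}+\delta^2r+\delta\abs h+\abs h^2\bigr)(\sigma)\frac{\dd s}s.
\end{align*}
Indeed, take $f$ as in Lemma~\ref{lem:pointwise}, with $z=A_0(\sigma)$ and increment $h(\sigma)$. The first bound follows from the estimate for $f'$ in \eqref{eq:F12}. For the second, replace $A_{\theta\delta}$ by $A_0+\theta h$ in the integrand of $\phi_{\theta\delta}$. By \eqref{eq:lip} this costs at most $2\abs{\cD A}$. What remains is $f(\theta)-(1-\theta)f(0)-\theta f(1)$, to which \eqref{eq:chord} and \eqref{eq:F12} apply.

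Minkowski's inequality and Lemma~\ref{lem:differences} now give
\[
\norm{\phi_\delta(t)-\phi_0(t)}_4\lesssim\delta^{3/4}t^{3\eta},\qquad
\norm{\cD\phi(t)}_2\lesssim\delta^{3/2}t^{7\eta}.
\]
The map $(\phi,z)\mapsto\ee^{\ii\phi}z$ has bounded first and second derivatives on the convex set $\R\times\{\abs z\leq1\}$. Replacing $(\phi_{\theta\delta},A_{\theta\delta})$ by $(1-\theta)(\phi_0,A_0)+\theta(\phi_\delta,A_\delta)$ and applying \eqref{eq:chord} once more, we obtain at time $t$
\[
\abs{\cD B}\lesssim\abs{\cD\phi}+\abs{\cD A}+\abs{\phi_\delta-\phi_0}^2+\abs h^2.
\]
Each term is $O(\delta^{3/2}t^{7\eta})$ in $L^2$, and $7\eta<1/10$.
\end{proof}

\subsection{Expansion of the profiles and of the coefficient}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Use \eqref{eq:tail} for the three exponents $0$, $\theta\delta$, $\delta$, together with Lemma~\ref{lem:DB}, at time $t=\delta^{-3}$. This gives
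\[
\norm{\cD B^\infty}_2\lesssim t^{-2/5}+\delta^{3/2}t^{1/10}=2\delta^{6/5},
\]
uniformly in $\theta$. Let $q(\delta)=(B_\delta^\infty-B_0^\infty)/\delta$. For $\theta>0$ we have $\cD B^\infty=\theta\delta\,(q(\theta\delta)-q(\delta))$, so
\begin{equation}\label{eq:cauchy}
\norm{q(\delta')-q(\delta)}_2\lesssim\delta^{1/5}
\end{equation}
whenever $\delta/2\leq\delta'\leq\delta$. For general $0<\delta'\leq\delta$, choose $k$ with $2^{-k-1}\delta<\delta'\leq2^{-k}\delta$ and pass through the points $\delta,\delta/2,\dots,2^{-k}\delta,\delta'$. Since $\sum_j2^{-j/5}<\infty$, \eqref{eq:cauchy} holds in this case too. Therefore $q$ has a limit $q(0^+)$ in $L^2$, and
\[
\norm{q(\delta)-q(0^+)}_2\lesssim\delta^{1/5}.
\]
Taking $\delta=\delta_0$ shows that $\norm{q(0^+)}_2\lesssim1$. The two choices of phase give $\dot Z_0$, $\dot W_0$ and \eqref{eq:expansion}.

Since $\abs{Z_0}\leq1$, we have $\abs Q\lesssim\abs{\dot Z_0}+\abs{Z_0}$, so $Q\in L^2$. To prove \eqref{eq:coefficient}, put $h=Z_\delta-Z_0$ and $f(\tau)=F_{\tau\delta}(Z_0+\tau h)$. Then $f(1)=F_\delta(W_\delta)$ and $f(0)=\frac12\abs{W_0}^2$. By \eqref{eq:expansion} and \eqref{eq:Q},
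\[
f'(0)=\operatorname{Re}(\overline{Z_0}h)+\frac\delta2\abs{Z_0}^2\Bigl(\log\abs{Z_0}-\frac12\log2\Bigr)
=\frac\delta2Q+O_{L^2}(\delta^{6/5}).
\]
Taylor's formula and \eqref{eq:F12} with $s=1$ give
\[
\norm{f(1)-f(0)-f'(0)}_2\lesssim\delta^2+\delta\norm h_2+\norm h_4^2.
\]
Here $\norm h_2\lesssim\delta$, and by Sobolev embedding and Proposition~\ref{prop:uniform},
\[
\norm h_4^2\lesssim\norm h_{H^{1/4}}^2\lesssim\norm h_2^{4/3}\norm h_{H^{3/4}}^{2/3}\lesssim\delta^{4/3}.
\]
As $4/3>6/5$, this proves \eqref{eq:coefficient}.
\end{proof}

\section{Analysis of the transition phase}
\label{sec:transition}

It remains to insert the expansions into \eqref{eq:uniform}. Since $\abs{W_0}\leq1$, any two real phases satisfy
\begin{equation}\label{eq:change}
\norm{\cU_t[\psi]-\cU_t[\widetilde\psi]}_2\leq\norm{\psi-\widetilde\psi}_2.
\end{equation}

\begin{proposition}\label{prop:reduction}
For $0<\delta\leq\delta_0$ and $t\geq1$, estimate \eqref{eq:rate} holds. Also, for every integer $m\geq0$,
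\begin{equation}\label{eq:taylor}
\abs{P_\delta(t)-P_\delta^{(m)}(t)}\leq\frac{\delta^{m+1}(\log t)^{m+2}}{2^{m+1}(m+2)!}.
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{eq:uniform}, replace the factor $W_\delta$ outside the exponential by $W_0$. Since $\norm{W_\delta-W_0}_2\lesssim\delta$, we obtain
\[
\bigl\lVert u_\delta(t)-\cU_t[P_\delta(t)F_\delta(W_\delta)]\bigr\rVert_2\lesssim t^{-2/5}+\delta.
\]
Multiplying \eqref{eq:coefficient} by $P_\delta(t)=\frac2\delta(1-t^{-\delta/2})\leq\frac2\delta$ gives
\[
P_\delta(t)F_\delta(W_\delta)=\tfrac12P_\delta(t)\abs{W_0}^2+\bigl(1-t^{-\delta/2}\bigr)Q+O_{L^2}(\delta^{1/5}).
\]
Now \eqref{eq:rate} follows from \eqref{eq:change}.

For \eqref{eq:taylor}, write $P_\delta(t)=\int_0^{\log t}\ee^{-\delta y/2}\dd y$. The Taylor polynomial of degree $m$ of the integrand integrates to $P_\delta^{(m)}(t)$, and the remainder is at most $(\delta y/2)^{m+1}/(m+1)!$ in absolute value.
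\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

The assertions on the existence and regularity of $W_0$, $Z_0$, $\dot Z_0$ and $Q$ are contained in Propositions~\ref{prop:uniform} and~\ref{prop:expansion}. Put $\lambda_n=\delta_n\log t_n$, so that $t_n^{-\delta_n/2}=\ee^{-\lambda_n/2}$. Proposition~\ref{prop:reduction} gives \eqref{eq:rate}, and hence \eqref{eq:exact} along every joint sequence.

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Assume \eqref{eq:hier-hyp}. Then $P_{\delta_n}(t_n)-P_{\delta_n}^{(m)}(t_n)\to0$ by \eqref{eq:taylor}. The hypothesis says that $\lambda_n^{m+1}\log t_n\to0$, so $\lambda_n\to0$ as well. Since $\abs{W_0}^2$ and $Q$ lie in $L^2$,
\[
\bigl\lVert\psi_n-\tfrac12P_{\delta_n}^{(m)}(t_n)\abs{W_0}^2\bigr\rVert_2\longrightarrow0.
\]
Thus \eqref{eq:hier} follows from \eqref{eq:exact} and \eqref{eq:change}.

If $\log t_n=(c+o(1))\delta_n^{-m/(m+1)}$, then $\delta_n^m(\log t_n)^{m+1}\to c^{m+1}$ and $\lambda_n\to0$. The product of these two limits is \eqref{eq:hier-hyp}. The first one gives \eqref{eq:hier-term}, because
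\[
P_\delta^{(m)}(t)-P_\delta^{(m-1)}(t)=\frac{(-1)^m\delta^m(\log t)^{m+1}}{2^m(m+1)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Only the three replacements remain. We have $\frac12P_{\delta_n}(t_n)=\delta_n^{-1}(1-\ee^{-\lambda_n/2})$. So each replacement keeps the term containing $\abs{W_0}^2$ and substitutes for $1-\ee^{-\lambda_n/2}$, the coefficient of $Q$, its limit $0$, $1-\ee^{-\Lambda/2}$ or $1$. This changes $\psi_n$ by $o(1)$ in $L^2$, and \eqref{eq:change} completes the proof.
\end{proof}

\end{document}
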